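\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks}
\newcommand{\arxiv}[1]{{\tt \href{http://arxiv.org/abs/#1}{arXiv:#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zero{\mathbf{0}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\begin{document}

\title{CoEulerian graphs from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Farrell and Levine's theorem that five
conditions on a strongly connected directed graph, any of which defines the term
``coEulerian,'' are equivalent. The idea is to take B\'ezout coefficients for the
spanning tree counts and add them to one row of the Laplacian. Four of the five
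conditions then say that the resulting square matrix is invertible over the
integers. The remaining one, about chip-firing, follows by a countdown. The proof
needs no recurrent sandpiles, no uniqueness theorem for period vectors, and no
Smith normal form.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite, strongly connected directed graph, possibly with loops
and parallel edges. A \textbf{spanning tree oriented toward $r$} is a choice of one
outgoing edge at each vertex other than $r$ such that the chosen edges contain no
directed cycle. Write $\kappa(r)$ for the number of these trees. Each $\kappa(r)$
is positive, since at every other vertex we may choose the first edge of a shortest
path to $r$. The \textbf{Pham index} of $G$ is
\[ M_G=\gcd\{\kappa(r) : r\in V\}. \]

Let $\delta_v\in\Z^V$ be the standard basis vector of a vertex $v$. The
\textbf{Laplacian} is the $V\times V$ matrix $\Delta$ with columns
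\begin{equation}\label{e.laplacian}
\Delta\delta_v=\sum_{\tail(e)=v}\bigl(\delta_v-\delta_{\head(e)}\bigr).
\end{equation}
For $\sigma\in\Z^V$ put $|\sigma|=\sum_v\sigma(v)$. The \textbf{Laplacian lattice}
$\im\Delta=\Delta\Z^V$ lies in $\Z_0^V=\{\sigma\in\Z^V:|\sigma|=0\}$.

Deleting the row and column of a vertex $s$ from $\Delta$ leaves a matrix
$\Delta_s$, and the \textbf{sandpile group} with sink $s$ is
\[ K(G,s)=\Z^{V\setminus\{s\}}/\Delta_s\Z^{V\setminus\{s\}}. \]
For $v\ne s$ let $\beta_s(v)$ count the edges from $s$ to $v$, and let
$\overline{\beta_s}$ be the class of the vector $\beta_s$ in $K(G,s)$.

In chip-firing, any $\sigma\in\Z^V$ is called a \textbf{configuration}; negative
entries are allowed. A vertex $v$ of outdegree $d_v$ is \textbf{active} if
$\sigma(v)\ge d_v$, and \textbf{firing} it replaces $\sigma$ by
$\sigma-\Delta\delta_v$. A firing is \textbf{legal} if the vertex is active. A
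configuration is \textbf{stable} if it has no active vertex, and it
\textbf{stabilizes} if finitely many legal firings can make it stable. The stable
configurations are thus those with $\sigma\le\sigma_{\max}$, where
$\sigma_{\max}(v)=d_v-1$. Note that $|\sigma_{\max}|=\#E-\#V$.

Our purpose is to give a simpler proof of the following result.

\begin{samepage}
\begin{thm}[Farrell and Levine {\cite[Theorem 1.2]{FL}}]\label{t.main}
If a finite, strongly connected directed multigraph $G$ has one of these five
properties, then it has them all.
\begin{enumerate}
\item $\im\Delta=\Z_0^V$.
\item $M_G=1$.
\item The configurations that stabilize are exactly the $\sigma\in\Z^V$ with
      $|\sigma|\le\#E-\#V$.
\item $\overline{\beta_s}$ generates $K(G,s)$ for every $s\in V$.
\item $\overline{\beta_s}$ generates $K(G,s)$ for at least one $s\in V$.
\end{enumerate}
\end{thm}
\end{samepage}

Such graphs are called \textbf{coEulerian}. Our proof quotes no result about graphs
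or chip-firing. It uses B\'ezout's identity and elementary properties of
determinants, among them that a square integer matrix maps $\Z^V$ onto $\Z^V$ if
and only if its determinant is $\pm1$.

\subsection{History}

Bj\"orner, Lov\'asz and Shor \cite{BLS} asked which configurations on a directed
graph stabilize, and Bj\"orner and Lov\'asz \cite{BL92} gave an exponential time
test. The number $M_G$ first arose in Pham's count of rotor-router orbits
\cite{Pham}. Theorem~\ref{t.main} connects the two subjects.

The proof in \cite{FL} determines the order of $\overline{\beta_s}$ and then
studies the cosets of the corresponding subgroup of recurrent sandpiles. It draws
on five outside results: the matrix tree theorem, the Markov chain tree theorem
$\Delta\kappa=\zero$, the existence and uniqueness of a primitive period vector,
the group law on recurrent sandpiles, and the least action principle. Here the
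first two are replaced by a single expansion of a determinant, the next two are
not needed, and the last is reduced to a few lines.

\subsection{Related work}

The equivalence of (1) and (2) is a case of the formula
$[\Z_0^V:\im\Delta]=M_G$, which concerns a group studied earlier by Wagner
\cite{Wagner}. Koplewitz \cite{Kop} deduces this formula from \cite{FL}.
T\'othm\'er\'esz \cite{Tot} proves it from a count of rotor-router orbits, a count
of reduced divisors in each class, and a bijection with spanning trees. One can
also combine the matrix tree theorem with the description of the Smith normal form
by greatest common divisors of minors, or with Lorenzini's formula for integer
matrices of corank one \cite[Proposition 2.1]{Lor}. Our argument is closest to
these last two routes, but it requires no structure theory for integer matrices.

Several of our ingredients are old. Lemma~\ref{l.det} is a form of Tutte's directed
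matrix tree theorem \cite{Tutte}, and expanding by multilinearity is a standard way
to prove that theorem. Counting trees by a rank-one perturbation of the Laplacian
goes back to Temperley \cite{Tem} and was developed by Klee and Stamps \cite{KS}.
Determinantal proofs of $\Delta\kappa=\zero$ are also well known; see
\cite[\S5.18]{Gri}. The countdown in $(1\implies3)$ is the usual proof of the least
action principle \cite[Lemma 4.3]{BL1}. Deleting the sink coordinate, and using
$\sigma_{\max}$ as we do in $(3\implies1)$, are ideas from \cite{FL}.

The step we have not found elsewhere is Lemma~\ref{l.bezout}. It chooses the
perturbation by B\'ezout's identity, so that one square matrix has the Pham index
as its determinant and the Laplacian lattice, plus a free summand, as its image.

\subsection{Outline}

Section~\ref{s.background} computes the determinant, Section~\ref{s.bezout} chooses
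the perturbation, and Section~\ref{s.proof} proves Theorem~\ref{t.main}.
Section~\ref{s.index} records what the same argument says about graphs that are not
coEulerian.

\section{Spanning trees and the Laplacian lattice}

\subsection{Background}\label{s.background}

Given $s\in V$ and $\yy\in\Z^V$, let $L_{s,\yy}$ be the matrix obtained by adding
$\yy$ to row $s$ of $\Delta$. Thus
\begin{equation}\label{e.L}
L_{s,\yy}\,\xx=\Delta\xx+(\yy\cdot\xx)\,\delta_s .
\end{equation}

\begin{lem}\label{l.det}
$\det L_{s,\yy}=\yy\cdot\kappa$.
\end{lem}

\begin{proof}
Column $v$ of $L_{s,\yy}$ is $\yy(v)\delta_s$ plus the sum \eqref{e.laplacian}.
Expand the determinant by linearity in every column. In each term, every vertex $v$
either is a \emph{root}, with column $\delta_s$ and a scalar factor $\yy(v)$, or
chooses an outgoing edge $e$, with column $\delta_v-\delta_{\head(e)}$.

A term with two roots has two equal columns, so it vanishes. So does a term whose
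chosen edges contain a directed cycle, since the columns of that cycle sum to zero.
A term with no root always contains a cycle. What remains is one term for each
vertex $r$ and each spanning tree oriented toward $r$.

In such a term, the columns of the edges on the tree path from $s$ to $r$ sum to
$\delta_s-\delta_r$. Subtracting them from column $r$ changes it from $\delta_s$ to
$\delta_r$. If we now list the vertices so that every tree edge points forward, the
matrix is triangular with ones on the diagonal. Hence the term equals $\yy(r)$, and
the total is $\sum_r\yy(r)\kappa(r)$.
\end{proof}

\begin{cor}\label{c.kernel}
$\Delta\kappa=\zero$.
\end{cor}

\begin{proof}
For any $s$, let $\yy$ be minus row $s$ of $\Delta$. Then $L_{s,\yy}$ has a zero
row, so $0=\yy\cdot\kappa=-(\Delta\kappa)(s)$.
\end{proof}

\subsection{Making the Laplacian nonsingular}\label{s.bezout}

\begin{lem}\label{l.bezout}
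For each $s\in V$ there is a $V\times V$ integer matrix $L$ such that
\[ \det L=M_G \qquad\text{and}\qquad \im L=\im\Delta+\Z\delta_s . \]
\end{lem}

\begin{proof}
By B\'ezout's identity, some $\yy\in\Z^V$ has $\yy\cdot\kappa=M_G$. Take
$L=L_{s,\yy}$, so that $\det L=M_G$ by Lemma~\ref{l.det}. By \eqref{e.L} and
Corollary~\ref{c.kernel}, $L$ sends the integer vector $\kappa/M_G$ to $\delta_s$.
So $\im L$ contains $\Z\delta_s$, and by \eqref{e.L} the maps $L$ and $\Delta$
agree modulo $\Z\delta_s$.
\end{proof}

\subsection{CoEulerian graphs}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
($1\iff2\iff4\iff5$) Fix $s\in V$ and consider the group
\[ Q=\Z^V/(\im\Delta+\Z\delta_s). \]
We describe it in three ways.
\begin{itemize}
\item Since $\Z^V=\Z_0^V\oplus\Z\delta_s$ and $\im\Delta\subseteq\Z_0^V$, we have
      $Q\cong\Z_0^V/\im\Delta$.
\item By Lemma~\ref{l.bezout}, $Q=\Z^V/\im L$ for a square matrix $L$ of
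      determinant $M_G$.
\item Taking the quotient by $\Z\delta_s$ deletes coordinate $s$. This turns the
      columns of $\Delta$ into the columns of $\Delta_s$ together with $-\beta_s$.
      Hence $Q\cong K(G,s)/\langle\overline{\beta_s}\rangle$.
\end{itemize}
So (1), (2), and the statement that $\overline{\beta_s}$ generates $K(G,s)$ each
say that $Q$ is trivial. As $s$ was arbitrary and neither (1) nor (2) involves $s$,
the four conditions are equivalent.

($3\implies1$) Let $\eta\in\Z_0^V$. By (3), $\sigma_{\max}+\eta$ stabilizes. Firing
preserves the sum of the entries, and no stable configuration other than
$\sigma_{\max}$ has sum $|\sigma_{\max}|$. Therefore
$\sigma_{\max}+\eta-\Delta\xx=\sigma_{\max}$, where $\xx$ counts the firings at
each vertex. Thus $\eta\in\im\Delta$.

($1\implies3$) If $\sigma$ stabilizes then $|\sigma|\le|\sigma_{\max}|=\#E-\#V$.
Conversely, suppose $|\sigma|\le|\sigma_{\max}|$. Lower one entry of
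$\sigma_{\max}$ as needed to get a stable $\tau$ with $|\tau|=|\sigma|$. By (1),
\[ \sigma=\tau+\Delta\xx \]
for some $\xx\in\Z^V$. Since $\kappa$ is strictly positive and
$\Delta\kappa=\zero$, adding a multiple of $\kappa$ lets us assume $\xx\ge\zero$.
If $v$ is active for $\sigma$, then
\[ 0<\sigma(v)-\tau(v)=(\Delta\xx)(v)\le d_v\,\xx(v), \]
so $\xx(v)\ge1$. Firing $v$ therefore gives a configuration
$\tau+\Delta(\xx-\delta_v)$ of the same form, with $\xx-\delta_v\ge\zero$. Each
legal firing lowers $|\xx|$ by one in this way, so after at most $|\xx|$ of them no
vertex is active.
\end{proof}

\subsection{Graphs of larger Pham index}\label{s.index}

The image of a nonsingular integer matrix $L$ has index $|\det L|$. With this
standard fact, which was not needed above, the three descriptions of $Q$ also
recover the quantitative form of the theorem \cite[Lemma 2.9 and Theorem 2.10]{FL}:
for every strongly connected $G$ and every $s\in V$,
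\[ K(G,s)/\langle\overline{\beta_s}\rangle\;\cong\;\Z_0^V/\im\Delta, \]
and this group has order $M_G$.

\end{document}
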